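\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vrel}{\operatorname{Var}^{\mathrm{rel}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Zariski--van Kampen theorems for arbitrary varieties]{Zariski--van Kampen theorems for arbitrary singular varieties and the kernel of the monodromy variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

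\subjclass[2020]{14F35, 14D05, 32S50.}
\keywords{Fundamental group; singular surface; pencil of hyperplane sections; monodromy variation; invariant path.}

\begin{abstract}
Eyral and Petrov presented the fundamental group of a singular quasi-projective variety by means of the images of the relative variation operators of a generic pencil. They assume that deleting the critical points of the pencil does not change this group. We give a presentation valid for every quasi-projective variety. For surfaces with arbitrary singularities, we show that the additional relations can be read from the monodromy, through the \emph{kernels} of the variation operators. For instance, the fundamental group of a normal projective surface not covered by lines is obtained from that of a hyperplane section by killing the curves orthogonal to one of these kernels. In every dimension greater than two, we show that the monodromy does not determine the relations.
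\end{abstract}

\maketitle

\section{Introduction}

Consider a complex quasi-projective variety $X=Y\setminus Z$ in $\PP^n$, a generic pencil of hyperplanes, and a generic member $L$ of this pencil. A theorem of Zariski--van Kampen type describes the kernel of
\begin{equation}\label{nat}
\pi_1(L\cap X,x_0)\to\pi_1(X,x_0)
\end{equation}
in terms of the monodromies $h_1,\dots,h_N$ around the special members. For the complement of a plane curve, Zariski \cite{Z} and van Kampen \cite{vK} found that the kernel is normally generated by the variations $\alpha^{-1}\cdot h_i\circ\alpha$ of the loops $\alpha$. Shimada \cite{Sh} extended this to non-singular varieties with irreducible sections, and Eyral \cite{E} to a class of singular varieties. Ch\'eniot and Eyral \cite{CE} allowed $\alpha$ to be a path between two points of the axis of the pencil. With these \emph{relative} variations, Eyral and Petrov \cite{EP} covered a larger class. Their main assumption is that removing from $X$ the finite set $\Sigma$ of critical points of the pencil changes neither $\pi_0$ nor $\pi_1$. Depth conditions of a similar nature occur in the theorems of Tib\u{a}r \cite{T} and Hamm \cite{H}.

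This assumption excludes familiar surfaces, and the conclusion fails with it. A Kummer quartic $X\subseteq\PP^3$ is simply connected. However, the quotient of $\pi_1(L\cap X)$ by all relative variations is $\pi_1(X\setminus\Sigma)=\ZZ^4\rtimes\ZZ/2$.

In this paper we remove all the assumptions. The first step is a presentation of $\pi_1(X)$ for arbitrary $X$, in which the missing relations are the loops of certain Milnor fibres (Theorem \ref{general}). These fibres are not part of the monodromy data, so the real question is whether the monodromy can detect them. We prove that it can for every surface, however singular or reducible, when it is normalized near the axis (Theorem \ref{surfaces}). We also prove that it cannot in any higher dimension (Proposition \ref{sharp}).

The idea is to look at the paths whose variation is \emph{trivial}. The simplest case is that of a normal projective surface not covered by lines (Theorem \ref{normal}). There a simple closed curve of $L\cap X$ is a relation as soon as, for some $i$, it can be moved off each loop which is based on the axis and whose class is fixed by $h_i$. These relations suffice. This is a non-abelian form of the Picard--Lefschetz identity $\operatorname{im}(h_i-\id)=\ker(h_i-\id)^\perp$ in rational homology. On a singular surface the analogues of the two sides differ, and it is the right-hand side that computes $\pi_1(X)$.

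\begin{notation}
Paths are composed from left to right, and homotopies of paths fix the end points unless they are called free. The trivial element of a group is $e$. Given a collection $\mathcal C$ of loops in a pointed space, $\nc{\mathcal C}$ is the normal subgroup of its fundamental group generated by the conjugacy classes of those loops of $\mathcal C$ which lie in the component of the base point. For the elementary topology of curves and arcs on real surfaces we refer to \cite[Chapters 1--3]{FM}.
\end{notation}

\section{Monodromy, variation operators and invariant paths}\label{setup}

Let $Z\subsetneq Y$ be closed algebraic subsets of $\PP^n$ ($n\geq2$), and put $X:=Y\setminus Z$. Fix an algebraic Whitney stratification $\Xi$ of $Y$, with connected strata, for which $Z$ is a union of strata. A pencil $\Pi=(\Pi(\ell))_{\ell\in\PP^1}$ of hyperplanes is \emph{generic} if its axis $\Pi_0$ is transverse to $\Xi$. The points at which some member of $\Pi$ is not transverse to $\Xi$ then form a finite set $\Sigma$. This set misses $\Pi_0$ and contains the strata of dimension $0$.

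The members $L_i=\Pi(\lambda_i)$, $1\le i\le N$, which meet $\Sigma$ are called \emph{special}. We fix a non-special member $L=\Pi(\lambda)$ and write
\[
\Sigma_i:=\Sigma\cap L_i,\qquad A:=\Pi_0\cap X,\qquad
\PP^{1*}:=\PP^1\setminus\{\lambda_1,\dots,\lambda_N\}.
\]
For $E\subseteq\PP^n$ and $D\subseteq\PP^1$, we set $E_\ell:=E\cap\Pi(\ell)$, $E_D:=\bigcup_{\ell\in D}E_\ell$ and
\[
\widetilde E:=\{(x,\ell)\in E\times\PP^1\mid x\in\Pi(\ell)\}.
\]
The projection to $\PP^1$ is denoted by $p$. Away from the axis we identify $\widetilde E$ with $E$.

\subsection{Monodromy and Milnor fibres}
Choose small disjoint closed balls $B_s$ around the points $s\in\Sigma$, and then much smaller closed discs $D_i$ around the $\lambda_i$. Join $\lambda$ to a point $\ell_i\in\partial D_i$ by a simple path $\rho_i$, the paths meeting each other only at $\lambda$ and the discs only at their end points. Let $\omega_i$ be the loop which follows $\rho_i$, turns once positively around $D_i$, and returns. We use the following standard consequences of the isotopy lemma and of the Milnor--L\^e fibration theorem (see \cite{C1,C2,GM,Le}). Here $s\in\Sigma_i$.
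\begin{enumerate}
\item[(F1)] Over $\PP^{1*}$, the map $p\colon\widetilde Y\to\PP^1$ is a stratified fibre bundle with trivial subbundle $(\Pi_0\cap Y)\times\PP^{1*}$. Near any point outside $\Sigma$, the restrictions of $p$ to $\widetilde Y$ and to $Y\cap B_s$ are topologically projections of a product onto a disc.
\item[(F2)] $Y\cap B_s$ is a cone with vertex $s$ over the \emph{link} $Y\cap\partial B_s$, compatibly with $\Xi$ and $L_i$. The inclusion of $(Y_{D_i}\cap B_s)\setminus\{s\}$ in $(Y\cap B_s)\setminus\{s\}$ is a homotopy equivalence.
\item[(F3)] $Y\cap B_s$ is a stratified fibre bundle over $D_i\setminus\{\lambda_i\}$. The complement of the open balls in $\widetilde Y$ has a stratified trivialization over the whole disc $D_i$, which preserves the spheres $\partial B_s$ and is constant on the axis.
\end{enumerate}

Transport along $\omega_i$ gives an isotopy $H_i(\cdot,\tau)\colon Y_\lambda\to Y_{\omega_i(\tau)}$, $0\le\tau\le1$, which respects the strata and fixes $A$. Its terminal map $h_i$ is a \emph{monodromy}. The \emph{Milnor fibre} $F_s\subseteq Y_\lambda$ is the set $Y_{\ell_i}\cap B_s$ transported back along $\rho_i$. By (F3), one can choose $h_i$ to be the identity outside $\bigcup_{s\in\Sigma_i}F_s$.

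\subsection{Variation operators}
For $x_0\in A$ and a path $\alpha$ in $X_\lambda$ from a point of $A$ to $x_0$, the relative variation of \cite{CE} is
\[
\Vrel_{h_i}[\alpha]:=[\alpha^{-1}\cdot h_i\circ\alpha]\in\pi_1(X_\lambda,x_0).
\]
Its restriction to loops is the standard operator $\Var_{h_i}$. We denote by $\mathcal V$ the collection of all the loops $\alpha^{-1}\cdot h_i\circ\alpha$, where $1\le i\le N$ and $\alpha$ has both ends in $A$. The variation of a product of paths is a product of conjugates of their variations. Hence $\nc{\mathcal V}\subseteq\pi_1(X_\lambda,x_0)$ is normally generated by the images of the operators $\Vrel_{h_i}$ at $x_0$.

\subsection{Framed monodromy}
Suppose that $A$ is compact and lies in the strata which are open in $Y$. The normal bundle of $A\times\PP^1$ in $\widetilde Y$ is $\mathcal O_A(1)\boxtimes\mathcal O_{\PP^1}(-1)$. Choose a fibrewise closed tubular neighbourhood, and let $U\subseteq X_\lambda$ be its fibre over $\lambda$. A unitary frame of $\mathcal O(-1)$ over the contractible union of the $\rho_i$ and the $D_i$ trivializes this neighbourhood there.

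\begin{definition}
The isotopy $H_i$ and the monodromy $h_i$ are \emph{framed} if $H_i$ is constant on $U$ in this trivialization.
\end{definition}

A framed monodromy is the identity on $U$, and it is unique up to stratified isotopy relative to $U$. It can still be chosen to be the identity outside the Milnor fibres. This is the usual normalization for Lefschetz pencils.

\subsection{Invariant paths on a surface}\label{surfset}
Suppose now that $Y$ has pure dimension $2$ and that $\dim Z\le1$. Then $A$ is finite, framed monodromies are defined, and $U$ is a union of discs. Let $T$ be the union of the strata of dimension at most $1$. Then
\[
M:=Y_\lambda\setminus(T\cup\operatorname{int}U)
\]
is an oriented real surface with boundary $\partial U$. Let $h_i$ be framed.

\begin{definition}
A path $\alpha$ in $M$ with ends in $\partial M$ is \emph{$h_i$-invariant} if its variation $\alpha^{-1}\cdot h_i\circ\alpha$ is null-homotopic in $M$. A \emph{complete system} for $h_i$ is a finite union $\Gamma$ of disjoint, properly embedded, $h_i$-invariant smooth arcs such that every $h_i$-invariant path is homotopic in $M$ to a path in $\Gamma\cup\partial M$. The \emph{regions} of $\Gamma$ are the connected components of $Y_\lambda\setminus(U\cup\Gamma)$.
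\end{definition}

Thus a complete system is a geometric set of generators for the kernel of the variation.

The monodromy does not record whether a stratum of dimension $0$ belongs to $X$ or to $Z$. We therefore mark the points of $Z$ by a curve passing through them.

\begin{definition}
A closed union of strata $Z^+$ with $Z\subseteq Z^+\subseteq T$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] at each point of $Z$, every component of the link in $Y$ meets $Z^+$;
\item[(ii)] at each point of $Z^+\setminus Z$, the link is simply connected.
\end{enumerate}
\end{definition}

\begin{remark}\label{adm}
One can take $Z^+=Z$ if $X$ is projective, or affine, or if $Y$ is normal and $Z$ has no isolated point.

In general, an admissible set exists after refining $\Xi$. Add to $Z$ the section of $Y$ by a general hypersurface of large degree through the $0$-dimensional strata contained in $Z$. Both $L$ and $\Pi_0$ remain transverse to the resulting stratification, and (i) holds. A point of $Z^+\setminus Z$ lies on an old stratum of positive dimension. Its link is $S^3$ or the join of a circle with a non-empty space, so (ii) holds too.
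\end{remark}

\section{Statements of the main results}

We first recall the result to be improved.

\begin{theorem}[Eyral--Petrov \cite{EP}]\label{ep}
Suppose that $X\setminus\Sigma$ is non-empty and that its inclusion in $X$ is bijective on $\pi_0$ and on $\pi_1$ at all base points. Suppose also that $A$ meets every component of $X_\lambda$ and of each $X_{\lambda_i}\setminus\Sigma_i$. Then $\pi_1(X,x_0)\simeq\pi_1(X_\lambda,x_0)/\nc{\mathcal V}$ for all $x_0\in A$.
\end{theorem}

Let $\mathcal F$ be the collection of loops contained in the Milnor fibres $F_s$ with $s\in\Sigma\cap X$. Let $b_s$ be the number of components of the link at $s$.

\begin{theorem}\label{general}
Let $X$ be any connected quasi-projective variety. Choose points $x_1,\dots,x_c\in A$, one in each component of $X_\lambda$ that meets $A$, and put
\[
G_j:=\pi_1(X_\lambda,x_j)\big/\nc{\mathcal V\cup\mathcal F}.
\]
Let $C_1,\dots,C_{c'}$ be the normalizations of the $1$-dimensional irreducible components of $X$. Then the natural maps induce a free product decomposition
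\[
\pi_1(X)\simeq G_1*\dots*G_c*\pi_1(C_1)*\dots*\pi_1(C_{c'})*\mathbb F_r,
\]
where $\mathbb F_r$ is free of rank $r=1-c-c'+\sum_{s\in\Sigma\cap X}(b_s-1)$.

In particular, the kernel of \eqref{nat} is $\nc{\mathcal V\cup\mathcal F}$ for every $x_0\in A$. If $X$ is normal of dimension at least $2$, then $\pi_1(X)\simeq G_1$.
\end{theorem}

The use of vanishing cycles at the points of $X$ and of variations at the points of $Z$ has a homological counterpart, under a depth hypothesis, in \cite[Theorem 1.5.3]{H}.

Our main result eliminates the Milnor fibres for surfaces. By Remark \ref{adm}, it applies to every quasi-projective variety of pure dimension $2$.

\begin{theorem}\label{surfaces}
In the setting of \S\ref{surfset}, let $Z^+$ be admissible. Every framed monodromy $h_i$ has a complete system. Choose any such systems $\Gamma_1,\dots,\Gamma_N$, and let $\mathcal R$ be the collection of loops contained in those regions of the $\Gamma_i$ which miss $Z^+$. Then, for every $x_0\in A$,
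\[
\ker\bigl(\pi_1(X_\lambda,x_0)\to\pi_1(X,x_0)\bigr)=\nc{\mathcal V\cup\mathcal R}.
\]
If $X$ is projective and $Z^+=\emptyset$, this kernel is $\nc{\mathcal R}$.
\end{theorem}

The closest earlier statement known to us is the theorem of Matsumoto and Montesinos \cite{MM}, according to which the monodromy determines the topological type of a minimal degeneration of curves of genus at least $2$.

For most normal projective surfaces the framing is unnecessary, and the standard operators contain all the information. Let $(\ker\Var_{h_i})^\perp$ be the set of simple closed curves of $X_\lambda$ which have geometric intersection number zero with every loop $\alpha$, based at any point of $A$, such that $\Var_{h_i}[\alpha]=e$.

\begin{theorem}\label{normal}
Let $X$ be an irreducible normal projective surface which is not covered by lines. Then, for every $x_0\in A$, the inclusion induces an isomorphism
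\[
\pi_1(X_\lambda,x_0)\Big/\nc{\textstyle\bigcup_{i}(\ker\Var_{h_i})^\perp}
\overset{\sim}{\longrightarrow}\pi_1(X,x_0).
\]
\end{theorem}

One would like a formula involving only the monodromy in all dimensions. No such formula exists, and surfaces covered by lines cannot be included in Theorem \ref{normal}.

\begin{proposition}\label{sharp}
For every $d\ge2$ there are stratified normal projective varieties $X,X'\subseteq\PP^n$ of dimension $d$, and a pencil generic for both, such that:
\begin{enumerate}
\item $X$ and $X'$ have the same special hyperplanes and the same pair $(X_\lambda,A)$;
\item all the monodromies of $X$ and $X'$ can be chosen to be the identity, and for $d\geq3$ so can the framed monodromies;
\item $\pi_1(X_\lambda)\to\pi_1(X)$ is an isomorphism of infinite groups, whereas $X'$ is simply connected.
\end{enumerate}
\end{proposition}

\begin{remark}
Theorem \ref{surfaces} can nevertheless be used for a projective $X$ of pure dimension $d\geq3$. A hypersurface containing the singular locus, but no component, of $X$ cuts out a subvariety with the same $\pi_0$ and $\pi_1$ \cite[Theorem 7.4]{Mi}. After $d-2$ steps one reaches a surface, usually very singular, to which Theorems \ref{general} and \ref{surfaces} apply.
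\end{remark}

\begin{remark}
It is asked in \cite[\S3]{EP} whether relative variations can always be expressed through the standard ones. The answer is no. Let $X\simeq\mathbb C^2$ be a smooth quadric surface minus a tangent plane section. Then $X_\lambda\simeq\mathbb C^*$, and each $h_i$ acts on $\pi_1(X_\lambda)=\ZZ$ by $\pm1$. So the standard variations lie in $2\ZZ$, while the relative ones generate $\ZZ$ by Theorem \ref{ep}.
\end{remark}

The remaining sections contain the proofs, in the order of the statements.

\section{Proof of Theorem \ref{general}}

We compute the fundamental groups of the components of $X\setminus\Sigma$, and then put the points of $\Sigma\cap X$ back.

\subsection{Two preliminary lemmas}
Every irreducible component $Y'$ of $Y$ is the closure of a stratum which is open in $Y$, and the rest of $Y'$ is a union of strata of smaller dimension. In particular, a component of dimension $1$ is singular, or meets another component, only at points of $\Sigma$. So a connected component of $X\setminus\Sigma$ either is a smooth curve or has dimension at least $2$ everywhere.

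\begin{lemma}\label{axis}
Let $Y'$ be an irreducible component of $Y$ of dimension $d\geq2$. For every $\ell\in\PP^1$, each irreducible component of $Y'_\ell$ meets $\Pi_0$ at a point of the open stratum of $Y'$.
\end{lemma}

\begin{proof}
Such a component is projective of dimension $d-1\ge1$. It therefore meets the hyperplane $\Pi_0$ of $\Pi(\ell)$ in a non-empty set of dimension at least $d-2$. By transversality, $\Pi_0$ meets the smaller strata of $Y'$ in dimension at most $d-3$.
\end{proof}

\begin{lemma}\label{meridian}
Let $(E,E_0)$ be a triangulable pair, with $E$ connected and $E_0$ closed. Suppose that near each point of $E_0$ the pair is homeomorphic to a product $V\times(\mathbb C,0)$. Then $E\setminus E_0$ is connected and $\pi_1(E\setminus E_0)\to\pi_1(E)$ is onto. Its kernel is normally generated by the meridians $\{v\}\times S^1$, and one meridian for each component of $E_0$ suffices.
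\end{lemma}

\begin{proof}
We may take $V$ contractible. As $V\times\mathbb C^*$ is connected and dense in $V\times\mathbb C$, the space $E\setminus E_0$ is connected. A covering of $V\times\mathbb C^*$ extends over $V\times\mathbb C$ exactly when the meridian acts trivially. In this case the covering and its morphisms extend uniquely. Hence the coverings of $E$ are the same as the coverings of $E\setminus E_0$ on which all meridians act trivially. Finally, the meridians along one component of $E_0$ are freely homotopic up to orientation.
\end{proof}

\subsection{The components of $X\setminus\Sigma$}
In view of Lemma \ref{axis}, the next proposition is essentially the case $\Sigma\subseteq Z$ of Theorem \ref{ep}. We include a short proof, along the lines of \cite{EP}.

\begin{proposition}\label{punctured}
Let $X^0$ be a connected component of $X\setminus\Sigma$ of dimension at least $2$. Then $X^0_\lambda$ is connected and meets $A$. For $x_0\in A\cap X^0$, the inclusion induces an isomorphism $\pi_1(X_\lambda,x_0)/\nc{\mathcal V}\simeq\pi_1(X^0,x_0)$.
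\end{proposition}

\begin{proof}
A Zariski open subset of an irreducible variety is connected. By Lemma \ref{axis}, each $X^0_\ell$ is therefore non-empty and all its connected components meet $A$.

The projection $\widetilde{X^0}\to X^0$ is proper, and its fibres are points or $2$-spheres. It induces an isomorphism on $\pi_1$ by the Vietoris theorem of Smale \cite{Sma}.

Let $E^*$ be the part of $\widetilde{X^0}$ above $\PP^{1*}$. It is connected by (F1) and Lemma \ref{meridian}, and it is a fibre bundle with the section $\{x_0\}\times\PP^{1*}$. So its fibre $X^0_\lambda$ is connected, and
\[
\pi_1(E^*)=\pi_1(X_\lambda,x_0)\rtimes\pi_1(\PP^{1*},\lambda).
\]
The second factor is generated by the classes $\mu_i$ of the loops $(x_0,\omega_i)$.

If $\alpha$ is a path in $X_\lambda$ from $a\in A$ to $x_0$, the square $(t,\tau)\mapsto(H_i(\alpha(t),\tau),\omega_i(\tau))$ shows that
\begin{equation}\label{square}
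[\alpha^{-1}\cdot(a,\omega_i)\cdot\alpha]=\mu_i\cdot(\Vrel_{h_i}[\alpha])^{-1}.
\end{equation}
The left-hand sides are conjugates of meridians, and every component of every special fibre is represented. By Lemma \ref{meridian}, $\pi_1(X^0)$ is the quotient of $\pi_1(E^*)$ by these elements. Taking $\alpha$ constant, we see that this amounts to killing the $\mu_i$ and the relative variations. For a loop $\alpha$, \eqref{square} says that $\mu_i^{-1}[\alpha]\mu_i=[h_i\circ\alpha]$. Killing the $\mu_i$ thus imposes only the standard variations on $\pi_1(X_\lambda,x_0)$, and the result follows.
\end{proof}

\subsection{The links}

\begin{lemma}\label{link}
Let $s\in\Sigma_i$, and let $\Lambda$ be a connected component of $(Y\cap B_s)\setminus\{s\}$ of dimension at least $2$. Then $\Lambda_{\ell_i}$ is non-empty and connected, and $\pi_1(\Lambda_{\ell_i})\to\pi_1(\Lambda)$ is onto.
\end{lemma}

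\begin{proof}
By (F2) we may replace $\Lambda$ by $\Lambda_{D_i}$. By Lemma \ref{meridian}, the space $\Lambda_{D_i}\setminus L_i$ is connected and its fundamental group maps onto $\pi_1(\Lambda_{D_i})$. This space is a bundle over the punctured disc, with fibre $\Lambda_{\ell_i}$.

Since $\dim\Lambda\ge2$, the hyperplane $L_i$ meets $\Lambda$, and hence meets $\Lambda\cap\partial B_s$ by (F2). So (F3) gives a section of $\Lambda_{D_i}$ over the whole of $D_i$. It follows that the fibre is connected. It also follows that the fundamental group of the bundle is generated by that of the fibre and by one loop in the section. This loop bounds a disc in $\Lambda_{D_i}$.
\end{proof}

\subsection{Conclusion}
Form the bipartite graph whose vertices are the $c+c'$ components of $X\setminus\Sigma$ and the points $s\in\Sigma\cap X$, and whose edges are the components $\Lambda$ of the punctured cones at these points. The graph is connected, and its first Betti number is $r$.

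The cones are contractible. By the Seifert--van Kampen theorem, $\pi_1(X)$ is the free product of $\mathbb F_r$ and of one factor for each component $X^0$ of $X\setminus\Sigma$. This factor is $\pi_1(X^0)$ modulo the loops in the sets $\Lambda\subseteq X^0$. If $X^0$ is a curve, it is the fundamental group of the corresponding normalization. Otherwise it is one of the $G_j$, by Proposition \ref{punctured} and Lemma \ref{link}.

If $X$ is normal of dimension at least $2$, then $X\setminus\Sigma$ and all links at points of $X$ are connected. So $c=1$ and $c'=r=0$. \qed

\section{Proof of Theorem \ref{surfaces}}\label{proofsurf}

Fix $i$, and choose the framed monodromy $h_i$ to be the identity outside the Milnor fibres.

Let $W$ be the normalization of $Y_\lambda\setminus\operatorname{int}U$, and let $P\subseteq W$ be the finite preimage of $T$. We call the points of $P$ \emph{marked}. Then $W$ is a compact oriented real surface, $M=W\setminus P$, and $Y_\lambda\setminus\operatorname{int}U$ is recovered from $W$ by identifying some marked points. Let $F\subseteq W$ be the preimage of $\bigcup_{s\in\Sigma_i}F_s$. It is a compact subsurface, disjoint from $\partial M$, with no marked point on its boundary. Put $O:=W\setminus\operatorname{int}F$.

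By (F3), $O\setminus P$ is homeomorphic to $Y_{\lambda_i}\setminus T$ with small neighbourhoods of $\Sigma_i\cup A$ removed. So its components correspond to the irreducible components of $Y_{\lambda_i}$, and Lemma \ref{axis} gives:
\begin{equation}\label{reach}
\text{every component of $O$ meets $\partial M$.}
\end{equation}

\subsection{The kernel of the variation}
The main point is the following analogue, for paths, of the local invariant cycle theorem.

\begin{proposition}\label{invariant}
A path in $M$ with ends in $\partial M$ is $h_i$-invariant if and only if it is homotopic in $M$ to a path in $O\setminus P$.
\end{proposition}

It rests on two lemmas. The first is the known positivity of the monodromy of a degenerating curve (cf.\ \cite{MM,P}), in a form which includes marked points.

\begin{lemma}\label{twists}
For some $m\geq1$, the map $h_i^m$ is isotopic, relative to $\partial M\cup P$, to a product of right-handed Dehn twists about disjoint circles of $F\setminus P$. All the boundary circles of $F$ occur among them.
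\end{lemma}

\begin{lemma}\label{multi}
Let $S$ be an oriented real surface of finite type. Let $\varphi$ be the product of right-handed Dehn twists supported in finitely many disjoint annuli. Let $\alpha$ be a path whose ends lie neither in these annuli nor in a disc bounded by one of their cores. If $\varphi\circ\alpha$ is homotopic to $\alpha$, then $\alpha$ is homotopic to a path missing all the annuli.
\end{lemma}

These lemmas imply the proposition. Paths in $O\setminus P$ are invariant because $h_i$ is the identity there. Conversely, the class of an invariant path is fixed by $h_i^m$. So the path is homotopic to one which misses $\partial F$, and such a path stays in $O$ because it starts there.

\begin{proof}[Proof of Lemma \ref{twists}]
Let $t$ be a coordinate on $D_i$ centred at $\lambda_i$. Let $y$ be a point of the normalization of $Y$ above some $s\in\Sigma_i$. We work in the component through $y$ of the preimage of $Y_{D_i}\cap B_s$. There the fibre $t=0$ is a union of discs meeting at $y$. Outside $y$, it is smooth, reduced and disjoint from $T$.

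Take a resolution in which the preimage of $y$ is a non-empty curve and the total transform of $\{t=0\}\cup T$ has simple normal crossings. Let $m$ be a common multiple of the multiplicities of the components of $t=0$, for all the points $y$. Make the base change $t=u^m$ and normalize. The only singularities are of type $z_1z_2=u^k$, above the crossings of $t=0$, and we resolve them minimally.

This is the usual semistable reduction. The total space is smooth, the central fibre is reduced and nodal, and the marked points form disjoint sections which avoid the nodes. Each of the original discs had multiplicity one. It therefore survives as a disc which meets no section and which meets the rest of the central fibre in exactly one node.

The monodromy of the new family, relative to its boundary and to the sections, is $h_i^m$. By the Picard--Lefschetz theorem, it is the product of the right-handed twists about the vanishing circles of the nodes. The vanishing circle of the node on a disc is parallel, in $F\setminus P$, to the corresponding boundary circle of $F$.
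\end{proof}

\begin{proof}[Proof of Lemma \ref{multi}]
We may assume that $S$ is connected. A null-homotopic core bounds a disc, which contains no end of $\alpha$ and no homotopically non-trivial core. The corresponding twist does not affect the class of $\alpha$, and $\alpha$ can be pushed off such discs at the end. So we assume that no core is null-homotopic.

In the universal cover $\widehat S$, the annuli lift to separating strips. The components of their complement, which we call chambers, are the vertices of a tree whose edges are the strips. Lift $\alpha$, and let $R_0,\dots,R_k$ be the shortest chain of chambers from its initial point to its end point. We must show that $k=0$.

Let $\widehat\varphi$ be the lift of $\varphi$ which is the identity on $R_0$. The stabilizer of the strip between $R_{j-1}$ and $R_j$ is infinite cyclic. Let $\delta_j$ be its generator which translates to the right, as seen when crossing from $R_{j-1}$ to $R_j$. By the definition of a right-handed twist,
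\begin{equation}\label{chamber}
\widehat\varphi=\delta_1\cdots\delta_j\quad\text{on }R_j.
\end{equation}
By hypothesis, $\widehat\varphi$ fixes both ends of the lifted path. Hence $\delta_1\cdots\delta_k=e$, and $\widehat\varphi$ preserves every strip of the chain.

We show by induction that all the $\delta_j$ are equal. Suppose that $\delta_1=\dots=\delta_j=\delta$, with $1\le j<k$. By \eqref{chamber}, $\delta^j$ preserves the next strip, so it is a power of $\delta_{j+1}$. In the fundamental group of an orientable surface, two elements with a common non-trivial power lie in a cyclic subgroup. Moreover, a homotopically non-trivial simple closed curve is not a proper power. Thus $\delta_{j+1}=\delta^{\pm1}$. The first strip and the $(j+1)$-st strip then project to disjoint essential annuli in the annulus $\widehat S/\langle\delta\rangle$, and the chain crosses both in the same direction. So $\delta_{j+1}=\delta$.

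If $k\ge1$, we obtain $\delta_1^k=e$. This is impossible, as $\pi_1(S)$ has no torsion.
\end{proof}

\subsection{Complete systems and their regions}
By \eqref{reach}, the surface $O$, with small discs around the marked points removed, has a handle decomposition relative to $\partial M$ without $0$-handles. The cores of the $1$-handles, extended to $\partial M$, form a complete system by Proposition \ref{invariant}. This proves existence.

Now let $\Gamma$ be \emph{any} complete system.

\begin{proposition}\label{regions}
The non-contractible regions of $\Gamma$ correspond bijectively to the non-contractible components of $\bigcup_{s\in\Sigma_i}F_s$. Corresponding sets contain the same points of $T$. If they miss $Z$, they carry the same free homotopy classes of loops of $X_\lambda$.
\end{proposition}

\begin{proof}
Discard the components of $F$ which are discs with at most one marked point. Let $E$ be the union of the others, and put $O':=W\setminus\operatorname{int}E$. A path of $O'\setminus P$ with ends in $\partial M$ can be pushed into $O\setminus P$, so it is invariant.

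\begin{claim}
No circle of $\partial E$ is null-homotopic in $M$.
\end{claim}

Indeed, such a circle would bound a disc in $M$. By \eqref{reach}, this disc contains no component of $O$. So it is an unmarked component of $F$, and these have been discarded.

It follows that the components of $O'\setminus P$ are $\pi_1$-injective in $M$. By Proposition \ref{invariant}, each arc of $\Gamma$ is homotopic to a path missing $\partial E$. By the bigon criterion \cite[\S1.2]{FM}, we can remove innermost bigons one at a time until $\Gamma$ misses $\partial E$. This is done by a compactly supported isotopy of $M$ relative to $\partial M$. Such an isotopy extends to $Y_\lambda$ fixing $T\cap Y_\lambda$, and it does not affect the statement. So we assume that $\Gamma\subseteq O'\setminus\partial E$.

Put $G:=\Gamma\cup\partial M$. Let $R$ be a component of the complement, in $O'$, of a thin open regular neighbourhood of $G$.

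\begin{claim}
Either $R$ is a disc with at most one marked point, or it is an unmarked annulus with exactly one boundary circle in $\partial E$.
\end{claim}

Indeed, by \eqref{reach}, the group $H_1(O'\setminus P,G)$ is generated by paths with ends in $\partial M$. These are invariant, so they are homotopic in $M$ to paths in $G$. By $\pi_1$-injectivity, the homotopies can be taken in $O'\setminus P$. Hence $H_1(O'\setminus P,G)=0$. Let $\partial_0R$ be the part of $\partial R$ adjacent to $G$. It is non-empty by \eqref{reach}, and excision gives $H_1(R\setminus P,\partial_0R)=0$. So $\partial_0R$ is a single circle which generates $H_1(R\setminus P)$. This proves the claim.

Consequently, apart from some components which are unmarked open discs, $W\setminus G$ strongly deformation retracts onto $E\cup P$. Apart from some unmarked discs, $F$ strongly deformation retracts onto $E\cup(P\cap F)$. Both retractions descend to $Y_\lambda$, since only marked points are identified. The marked points outside $F$ are identified only among themselves, and so they contribute only contractible regions. The proposition follows.
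\end{proof}

\subsection{Conclusion}
By Proposition \ref{regions}, $\nc{\mathcal R}$ is normally generated by the loops in those components of Milnor fibres which miss $Z^+$. We compare these loops with $\mathcal F$.

Let $s\in\Sigma_i\cap Z$. By Lemma \ref{link}, each component of $F_s$ is the transport of $\Lambda_{\ell_i}$, for a component $\Lambda$ of the punctured cone. By condition (i), $\Lambda$ contains a branch of the curve $Z^+$. The map $p$ is not constant on this branch, since $\Sigma$ is finite. So the branch meets $\Lambda_{\ell_i}$. Thus every component of $F_s$ meets $Z^+$, and therefore $\nc{\mathcal R}\subseteq\nc{\mathcal F}$.

Now let $s\in\Sigma\cap X$. If $s\notin Z^+$, then $F_s$ misses $Z^+$ and its loops belong to $\nc{\mathcal R}$. If $s\in Z^+$, its loops are null-homotopic in $X\setminus\Sigma$ by condition (ii). They then belong to $\nc{\mathcal V}$, by Proposition \ref{punctured}.

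Hence $\nc{\mathcal V\cup\mathcal R}=\nc{\mathcal V\cup\mathcal F}$. This is the required kernel, by Theorem \ref{general} applied to the component of $X$ containing $x_0$.

Finally, if $Z^+=\emptyset$, then $\nc{\mathcal R}=\nc{\mathcal F}$ and $\Sigma\subseteq X$. As $h_i$ is the identity outside the Milnor fibres, cutting a path at their boundaries writes its variation as a product of conjugates of loops of $\mathcal F$. So $\nc{\mathcal V}\subseteq\nc{\mathcal R}$. \qed

\section{Proof of Theorem \ref{normal}}

Here $X_\lambda$ is a closed connected oriented real surface, of genus $g$ say. By Theorem \ref{general} and the last paragraph above,
\[
\pi_1(X,x_0)\simeq\pi_1(X_\lambda,x_0)/\nc{\mathcal F}.
\]
There is nothing to prove if $g=0$, so we assume that $g\geq1$. We keep the notation of Section \ref{proofsurf} and forget the marked points. A homotopy in $X_\lambda$ may cross $U$, so Proposition \ref{invariant} does not apply. It is replaced by the following two lemmas.

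\begin{lemma}\label{unframed}
Let $\alpha$ be a loop based at $a\in A$ with $\Var_{h_i}[\alpha]=e$. Then either $\alpha$ is homotopic to a loop in $O\cup U$, or all the monodromies act trivially on $\pi_1(X_\lambda,a)$.
\end{lemma}

\begin{lemma}\label{lines}
If all the monodromies act trivially on $H^1(X_\lambda,\mathbb Q)$, then $X$ is covered by lines.
\end{lemma}

We first deduce the theorem. By these lemmas, every simple closed curve in the interior of $F$ belongs to $(\ker\Var_{h_i})^\perp$. Such curves normally generate the fundamental group of each component of $F$. So it remains to show that a homotopically non-trivial $\gamma\in(\ker\Var_{h_i})^\perp$ is freely homotopic into $F$.

By \eqref{reach}, each loop of $O\cup U$ is freely homotopic to a loop based in $A$ and fixed by $h_i$. So $\gamma$ has intersection number zero with it. In particular, $\gamma$ can be isotoped off $\partial F$. If it then lies in $F$, we are done.

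Otherwise $\gamma$ lies in a component $Q$ of $O\cup U$. Let $\overline Q$ be the union of $Q$ and of those components of its complement which are discs. Then $\pi_1(Q)\to\pi_1(\overline Q)$ is onto. As $\overline Q$ contains $\gamma$, none of its boundary circles bounds a disc in $X_\lambda$. If $\gamma$ were not parallel to one of these circles, it would have positive geometric intersection number in $X_\lambda$ with some loop of $\overline Q$, and hence with some loop of $Q$. So $\gamma$ is parallel to a circle of $\partial\overline Q\subseteq F$, as required.

We now prove the lemmas. The first uses the action of the monodromy on the circle at infinity, following Smith's study of Lefschetz fibrations with a section of square $-1$ \cite{Smi}.

\begin{proof}[Proof of Lemma \ref{unframed}]
Compactify the universal cover of $X_\lambda$ by its circle at infinity, which for $g=1$ is the circle of directions. Let $U_a$ be the component of $U$ containing $a$. Removing the interior of one lift of $U_a$ leaves a closed annulus.

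A homeomorphism $\varphi$ of $X_\lambda$ which is the identity on $U_a$ induces a homeomorphism of this annulus fixing the inner boundary pointwise. Lift it to the universal cover of the annulus, again fixing the inner boundary. On the outer boundary $\mathbb R$, oriented clockwise, we obtain an increasing homeomorphism $\theta(\varphi)$. It commutes with the deck translation $\sigma\colon x\mapsto x+1$. The map $\theta$ is a homomorphism on isotopy classes relative to $U_a$. It has the following properties (cf.\ \cite[\S2]{Smi}).
\begin{enumerate}
\item[(a)] The right-handed twist about the boundary of a disc is sent to $\sigma$ if the disc contains $U_a$, and to $\id$ if the disc misses $U_a$.
\item[(b)] A product of right-handed twists about disjoint homotopically non-trivial circles is sent to a map $\psi\geq\id$ which has a fixed point.
\item[(c)] For framed monodromies, the product of the $\theta(h_j)$, in a suitable order, is $\sigma$.
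\end{enumerate}

Property (a) is immediate. For (b), use \eqref{chamber}, with $R_0$ the chamber containing the chosen lift of $U_a$. The points at infinity of $R_0$ give fixed points. Each $\delta_j$ pushes clockwise the arc at infinity cut off by its strip, and these arcs are nested. This gives $\psi\geq\id$ at the points at infinity of all chambers, which are dense if $g\geq2$. If $g=1$, the map at infinity is induced by a shear, and (b) is clear.

Property (c) holds because the sections $\{a'\}\times\PP^1$, $a'\in A$, have normal bundle $\mathcal O(-1)$. Indeed, as for any pencil, this makes the product of the framed monodromies equal to the product of the right-handed twists about the circles of $\partial U$.

By Lemma \ref{twists}, (a) and (b), we have $\theta(h_j)^m\geq\id$ for some $m\geq1$. Hence $\theta(h_j)\geq\id$ for all $j$, and (c) gives $\theta(h_i)\leq\sigma$.

Let $k$ be the number of twist circles of $h_i^m$ which bound a disc containing $a$. If $k=0$, Lemma \ref{multi} applied to $S=X_\lambda$ shows that $\alpha$ is homotopic into $O\cup U$. This is also true if $[\alpha]=e$. So assume that $k\geq1$ and $[\alpha]\neq e$.

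We have $\theta(h_i)^m=\sigma^k\psi$, with $\psi$ as in (b). So the translation number of $\theta(h_i)$ is $k/m$. On the other hand, the lift of $h_i$ commutes with the deck transformation $[\alpha]$, and hence fixes its attracting point at infinity (its direction, if $g=1$). So $k/m$ is an integer, and $k\geq m$. Thus
\[
\sigma^m\leq\sigma^k\psi=\theta(h_i)^m\leq\sigma^m .
\]
The increasing homeomorphism $\sigma^{-1}\theta(h_i)$ has finite order, so it is the identity. By (c), $\theta(h_j)=\id$ for all $j\ne i$. All the lifted monodromies therefore act trivially on the circle at infinity, and hence on $\pi_1(X_\lambda,a)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lines}]
This is a classical argument. Let $S\to X$ be the minimal resolution, and let $C\subseteq S$ be a general member of the pencil. The map $\pi_1(C)\to\pi_1(S)$ is onto, by Proposition \ref{punctured} applied to the stratification of $X$ by its smooth locus and its singular points. By the invariant cycle theorem \cite[4.1.1]{D}, every monodromy-invariant class of $H^1(C,\mathbb Q)$ comes from $S$. So the irregularity of $S$ equals $g$.

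As $C$ is nef and big, $H^1(K_S+C)=0$. The surjection $H^0(K_C)\to H^1(K_S)$ is then bijective, both spaces having dimension $g$. So every section of $K_S+C$ vanishes on $C$. Since $C$ is a general member of a pencil without fixed component, this forces $H^0(K_S)=0$.

It follows that the Albanese map of $S$ is a fibration with connected fibres onto a smooth curve $B$ of genus $g$ \cite[V.15 and V.18]{B}. The map $C\to B$ is onto on $\pi_1$, and it is unramified by the Hurwitz formula. So it has degree one, and the general fibre of $S\to B$ maps to a line of $X$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}

Let $C$ be a smooth projective curve of positive genus, and embed $X:=C\times\PP^{d-1}$ by a Segre map. Take a general pencil and a point $v\in X\setminus L$. Let $X'$ be the cone over $V:=X_\lambda$ with vertex $v$. We first carry out the construction for this cone, and deal with normality at the end.

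Make $\{v\}$ a stratum of both varieties. The pencil is generic for both, and the only special hyperplane of $X'$ is the one through $v$, say $L_1$. Projection from $v$ trivializes the family of the other sections of $X'$ and fixes $A$. So the identity is a monodromy of $X'$ along any loop avoiding $\lambda_1$. The space $X'$ is the Thom space of a complex line bundle over the connected manifold $V$, so it is simply connected.

\subsection{The case $d=2$}
A hyperplane containing a line $\{c\}\times\PP^1$ is tangent to $X$. So each non-special section of $X$ projects isomorphically onto $C$. This trivializes the family of these sections and fixes $A$. It also shows that $\pi_1(V)\simeq\pi_1(X)\simeq\pi_1(C)$. To make the special hyperplanes of the two varieties coincide, we add to $X'$ one point stratum, off the axis, in each of the other special hyperplanes of $X$.

\subsection{The case $d\geq3$}
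A hyperplane tangent to $X$ contains some $\{c\}\times\PP^{d-1}$. Such hyperplanes form a set of codimension at least $d-1\geq2$, which a general pencil avoids. So $\widetilde X\to\PP^1$ is a smooth fibre bundle, and $L_1$ is the only special hyperplane. By the Lefschetz theorem, $\pi_1(V)\simeq\pi_1(X)\simeq\pi_1(C)$.

We may take $\omega_1$ to be the common boundary of two hemispheres $K\ni\lambda_1$ and $K'$. Choose fibrewise tubular neighbourhoods of $A\times\PP^1$ in $\widetilde X$ and $\widetilde{X'}$ which agree in $V$. Over each hemisphere, trivialize $\widetilde X$ in a way which is the identity over $\lambda$ and is given on the tubular neighbourhood by a unitary frame of $\mathcal O(-1)$.

The trivialization over $K$ shows that the identity is a framed monodromy of $X$. Along $\omega_1$, the two trivializations differ by a loop $\varphi_\tau$ of diffeomorphisms of $V$, with $\varphi_0=\varphi_1=\id$. For suitable frames, $\varphi_\tau$ acts on $U$ as multiplication by $\exp(\pm2\pi\sqrt{-1}\,\tau)$.

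Trivialize $\widetilde{X'}$ over $K'$ in the same way. Along $\omega_1$ this gives an isotopy $H'$ whose terminal map is the identity, and which differs on $U$ from the framing by the same rotation. Hence $(x,\tau)\mapsto H'(\varphi_\tau^{-1}(x),\tau)$ is a framed isotopy whose terminal map is the identity.

\subsection{Normality}
The cone may fail to be normal at $v$. We avoid this by embedding $C$ by a complete linear system of large degree, and by using the complete linear system of $\mathcal O_V(1)$ for the cone.

Precisely, $V\to C$ is a projective bundle, and the direct image of $\mathcal O_V(1)$ is a quotient of $\mathcal O_C(1)^{\oplus d}$. All its Harder--Narasimhan slopes are thus at least $\deg C$. If $\deg C>2g(C)$, Butler's theorem \cite[Theorem 5.1A]{Bu} says that $\mathcal O_V(1)$ is normally generated. So the cone $X''$ over $V$, embedded by this complete system, is normal.

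It remains to put $X$ and $X''$ in one projective space with a common section. We do this after a change of polarization which leaves the pencils intact. Let $\mathcal L$ denote $\mathcal O(1)$ on either variety. Since $X''$ is the normalization of $X'$, and since the map $X''\to X'$ is an isomorphism away from the vertex, the two pencils of divisors in $|\mathcal L|$ have exactly the data computed above. Embed $X$ as before and $X''$ by its complete linear system, both in a large $\PP^n$. Choose the coordinates so that, in both embeddings, the first two define the given pencil. The two varieties then have the same generic pencil and the same special hyperplanes, and their sections by $L$ are both canonically identified with the polarized variety $V$, compatibly with $A$. It is through this identification that the pairs $(X_\lambda,A)$ in (1) are the same. As $X''\to X'$ is a homeomorphism, (2) and (3) hold with $X''$ in place of $X'$. \qed

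\end{document}
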